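\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\mm}{\mathbf m}
\newcommand{\kk}{\mathbf k}
\newcommand{\zqz}{\Z/q\Z}
\newcommand{\zqzc}{(\Z/q\Z)^\times}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\kl}{kl}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}

\begin{document}
\begin{center}
\Large\textbf{Equidistribution of exponential sums whose parameters\\ are invariant under a very small subgroup}
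\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsc{Abstract.} Untrau proved that exponential sums over the $d$-th roots of unity modulo a prime power $q$ equidistribute when their parameters run through multiplicative subgroups of order at least $q^\delta$. We show that the parameters may run through any sets of $q^\delta$ or more units that are invariant under subgroups of order at least $\exp((\log\log q)^{C/\delta})$. For almost all primes we find the exact threshold: the subgroups need only be large compared with $\log q$. The proof uses entropy and the geometry of numbers in place of sum-product estimates.

\tableofcontents

\section{Introduction}

\subsection{Sums over roots of unity of fixed order}

Fix $d\ge1$ and $\mm=(m_1,\dots,m_n)\in\Z^n$. Let $\mathcal A_d$ be the set of powers $q=p^\alpha$ of odd primes $p\equiv1\bmod d$. For $q\in\mathcal A_d$, and with $e(z)=\exp(2i\pi z)$, put
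\[
\theta_q(a_1,\dots,a_n):=\sum_{\substack{x\in\zqzc\\x^d=1}}e\Big(\frac{a_1x^{m_1}+\dots+a_nx^{m_n}}q\Big).
\]
For $\mm=(1)$ these are the Gaussian periods, whose values were studied by Duke, Garcia, Hyde and Lutz \cite{DGL,GHL}. When $d$ is prime, they fill the region bounded by a hypocycloid with $d$ cusps. The general limit measures are the following.

\begin{defi}
Let $d_i=d/(d,m_i)$, and let $\sum_{j<\varphi(d_i)}c^{(i)}_{j,k}X^j$ be the remainder of $X^k$ modulo the cyclotomic polynomial $\phi_{d_i}$. We write $\mu_{d,\mm}$ for the image of the Haar probability measure of $\T^{\varphi(d_1)+\dots+\varphi(d_n)}$ under
\[
f_{d,\mm}\colon(z_{i,j})\longmapsto\sum_{k=0}^{d-1}\ \prod_{i=1}^n\ \prod_{0\le j<\varphi(d_i)}z_{i,j}^{c^{(i)}_{j,k}}.
\]
When $\mm=(1)$, we write $g_d$ and $\mu_d$ instead.
\end{defi}

The main theorem of \cite{Unt} lets each $a_i$ run through a subgroup of $\zqzc$. It gives equidistribution with respect to $\mu_{d,\mm}$ if all these subgroups have order at least $q^\delta$. If every $m_i$ is coprime with $d$, one such subgroup is enough, and the limit is $\mu_d$.

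\subsection{How much invariance is needed?}

That hypothesis asks for two things: many parameters, and a large group of symmetries. Size alone is not enough, as intervals show. The symmetry is used through Bourgain's bound \cite{Bou05}, which extends the theorem of Bourgain, Glibichuk and Konyagin \cite{BGK}. Modulo a prime, Bourgain \cite{Bou09a} later reached subgroups of order $q^{C/\log\log q}$. Much more is expected, see \cite{MVW}, and Kowalski \cite[\S1]{Kow} asks what can be said for subgroups of polylogarithmic order.

Such small groups have been treated in the presence of extra structure. The result closest to ours is again due to Bourgain \cite{Bou09b}: modulo a prime, the products $xh$ equidistribute when $x$ runs through an \emph{interval} of length $q^\delta$ and $h$ through a subgroup of order at least a large power of $\log q$. Hegyv\'ari and Hennecart \cite{HH} extended this to polynomial images of intervals. Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV} treat general large sets, under multiplication by two fixed integers. Kowalski and Untrau \cite{KU1,KU2} have developed \cite{Unt} in other directions, namely roots of general polynomials and rates of convergence.

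\subsection{Statement of the main results}

We assume nothing about the set or the group beyond their cardinalities.

\begin{theo}\label{thA}
There is an absolute constant $C$ with the following property. For $q\in\mathcal A_d$ and $1\le i\le n$, let $A_q^{(i)}\subseteq\zqzc$ be a non-empty union of cosets of a subgroup $H_q^{(i)}$. Consider the condition
\begin{equation}\label{growth}
|H_q^{(i)}|\ge3\qquad\text{and}\qquad\frac{\log|A_q^{(i)}|}{\log q}\ \ge\ C\,\frac{\log\log\log q}{\log\log|H_q^{(i)}|}.
\end{equation}
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item If \eqref{growth} holds for all large $q$ and all $i$, then the sums $\theta_q(a_1,\dots,a_n)$, $a_i\in A_q^{(i)}$, equidistribute with respect to $\mu_{d,\mm}$ as $q\to\infty$ in $\mathcal A_d$.
\item If every $m_i$ is coprime with $d$, and each large $q$ has an index $i$ satisfying \eqref{growth}, then they equidistribute with respect to $\mu_d$.
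\end{enumerate}
\end{theo}

In particular, \eqref{growth} holds as soon as
\[
|A_q^{(i)}|\ge q^\delta\qquad\text{and}\qquad|H_q^{(i)}|\ge\exp\big((\log\log q)^{C/\delta}\big).
\]
The theorem of \cite{Unt} is the case $A_q^{(i)}=H_q^{(i)}$. If we discard a set of primes of density zero, we can determine the optimal condition on the subgroups.

\begin{theo}\label{thB}
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item Let $\omega(q)\to\infty$. There is a set of primes of relative density one along which, for every fixed $\delta>0$, Theorem \ref{thA} holds with \eqref{growth} replaced by
\[
|A_q^{(i)}|\ge q^\delta\qquad\text{and}\qquad|H_q^{(i)}|\ge\omega(q)\log q.
\]
\item Let $0<\delta<1$ and $\mm=(1)$. For any infinite sequence of primes $q\in\mathcal A_d$ and any subgroups with $|H_q|=O(\log q)$, there are unions $A_q$ of cosets of $H_q$, with $|A_q|\ge q^\delta$ for large $q$, on which $\theta_q$ does not equidistribute with respect to $\mu_d$.
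\end{enumerate}
\end{theo}

Both equidistribution results rest on the following count of large exponential sums.

\begin{theo}\label{thC}
There is an absolute constant $C_0$ such that, for every large enough prime power $q=p^\alpha$ and every subgroup $H\subseteq\zqzc$ whose order is at least $3$ and prime to $p$,
\[
\Big|\Big\{a\in\zqz;\ \Big|\sum_{h\in H}e\Big(\frac{ah}q\Big)\Big|\ge\frac{|H|}{\log q}\Big\}\Big|\le q^\delta,\qquad\text{where }\ \delta=C_0\frac{\log\log\log q}{\log\log|H|}.
\]
\end{theo}

\begin{rem}
Thus all but $q^{o(1)}$ cosets of $H$ exhibit cancellation once $\log|H|$ exceeds every power of $\log\log q$. We do not prove that every individual coset of so small a group does. Nor do we know the least order of $H$ that works in Theorem \ref{thA} for \emph{all} moduli. Remark \ref{mersenne} indicates that the exceptional primes in Theorem \ref{thB}(a) cannot be removed.
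\end{rem}

\subsection{Strategy of the proof of Theorem \ref{thC}}

If there are too many large sums, a random walk with steps in $H$ has an abnormally high probability of ending in a small set. We first turn this rare event into typical behaviour: walks with steps in a dense subset of $H$ are far from uniform after $\log q/(\log\log q)^{O(1)}$ steps. We then choose step distributions that minimise an entropy functional, in the spirit of \cite{GGMT}. For this walk the entropy grows only logarithmically, so it remains far from uniform well beyond $\log q$ steps. At that time its law is nearly invariant under translation by the elements of a dense subset of a coset of $H$. Finally, we spread this near-invariance to a geometric progression, where it contradicts Dobrowolski's bound for the Mahler measure. The use of that bound for subgroups modulo $p$ goes back to Konyagin \cite{Kon}.

\paragraph{Structure of the paper.} Section \ref{secred} derives Theorem \ref{thA} from Theorem \ref{thC}. The three steps above occupy Sections \ref{secdec}, \ref{secext} and \ref{secfill}. Theorem \ref{thB} is proved in Section \ref{secopt}.

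\subsection{Notations}

The unit circle is $\T$. The uniform measure on a finite set $X$ is $\mu_X$, and $\widehat\mu_X(a)=|X|^{-1}\sum_{x\in X}e(ax/q)$. The density of $X\subseteq H$ is $|X|/|H|$. An $m$-\emph{sample} of $X$ is a list of $m$ independent uniform elements of $X$.

We write $\HH$ for Shannon entropy, $I$ for mutual information, $D$ for relative entropy and $\|P-Q\|=\max_E|P(E)-Q(E)|$. We use Pinsker's inequality $2\|P-Q\|^2\le D(P\|Q)$ and the standard bounds
\begin{equation}\label{DV}
\E_P\Phi\le D(P\|Q)+\log\E_Qe^\Phi,\qquad P(E)\log\frac1{Q(E)}\le D(P\|Q)+1.
\end{equation}
For independent variables $Y,W$ in $\zqz$, the \emph{cost} of $Y$ given $W$ is
\[
c(Y\mid W):=\HH(Y+W)-\HH(W)=I(Y;Y+W).
\]
By data processing, it decreases when an independent variable is added to $W$. Hence it is subadditive in $Y$. Also, in a sum of independent identically distributed terms, the successive costs decrease, and the $j$-th is at most $(\log q)/j$.

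\section{Reduction to the count of large sums}\label{secred}

Call a sequence of sets $A_q$ \emph{unbiased} if $\max_{(b,q)\le R}|\widehat\mu_{A_q}(b)|\to0$ for each fixed $R$. The next lemma is the reduction carried out in \cite{Unt}.

\begin{lem}\label{weyl}
Conclusion $\mathrm{(a)}$ of Theorem \ref{thA} holds if all the sequences $A_q^{(i)}$ are unbiased. Conclusion $\mathrm{(b)}$ holds if the $m_i$ are coprime with $d$ and $A_q^{(i(q))}$ is unbiased for some choice of indices $i(q)$.
\end{lem}

\begin{proof}
Let $w$ have order $d$ modulo $q$, and put $w_i=w^{m_i}$. This element has order $d_i$ modulo both $q$ and $p$, so $\phi_{d_i}(w_i)\equiv0\bmod q$. Therefore $\theta_q$ is the value of $f_{d,\mm}$ at the point $(e(a_iw_i^j/q))_{i,j}$. In case (b) it is also the value of $g_d$ at $(e(\sum_ia_iw_i^j/q))_j$.

The non-trivial Weyl sums for these points have the form $\prod_i\widehat\mu_{A_q^{(i)}}(f_i(w_i))$, with fixed $f_i\in\Z[X]$ of degree less than $\varphi(d_i)$. Some $f_i$ is non-zero in case (a), and all are in case (b). If $f_i\ne0$, the ideal $(f_i,\phi_{d_i})$ of $\Z[X]$ contains a non-zero integer, so the gcd of $f_i(w_i)$ and $q$ is bounded. Thus the product tends to zero.
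\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}, assuming Theorem \ref{thC}]
Take $C=4C_0$. Let $(A,H)$ satisfy \eqref{growth}, which forces $|H|\to\infty$, and let $(b,q)\le R$. Write $H=H'H''$, where $|H'|$ is prime to $p$ and $H''$ is a $p$-group. The elements of $H''$ are the classes $1+jq/|H''|$. If $|H''|>R$, the sum of $e(ab/q)$ over each coset of $H''$ vanishes, so $\widehat\mu_A(b)=0$.

Otherwise $|H'|\ge|H|/R$. For large $q$, Theorem \ref{thC} applied to $H'$ then leaves at most $|A|^{1/2}$ exceptional frequencies. Since $a\mapsto ab$ is at most $R$-to-one,
\[
|\widehat\mu_A(b)|\le\frac1{|A|}\sum_{a\in A}|\widehat\mu_{H'}(ab)|\le\frac1{\log q}+\frac R{|A|^{1/2}}.
\]
Lemma \ref{weyl} applies.
\end{proof}

\paragraph{Setting for Sections \ref{secdec}--\ref{secfill}.} We suppose that $(q,H)$ violates Theorem \ref{thC} and seek a contradiction. The letters $m,n$ are now free, $q$ is large, and implied constants are absolute and independent of $C_0$. Put
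\[
N=\log q,\qquad K=\log N,\qquad L=\log|H|,\qquad T=\lfloor L^{1/10^5}\rfloor.
\]
Necessarily $\delta<1$, that is, $L>K^{C_0}$. Also $L\le N$. For $C_0$ large we therefore have
\begin{equation}\label{sizes}
K^{100}\le T\le N^{1/10^5},\qquad\delta\ge\frac{\log K}K,\qquad\frac{\log K}{\log T}\ll\frac\delta{C_0}.
\end{equation}
The group $H$ injects into $\F_p^\times$. So it is cyclic, and $1-h$ is a unit for every $h\in H\setminus\{1\}$.

\section{From large sums to a lack of entropy}\label{secdec}

\begin{prop}\label{dec}
There is a set $A\subseteq H$ of density at least $e^{-K^3}$ such that every sum of at most $N/K^{18}$ independent $A$-valued variables has entropy at most $(1-\delta/5)N$.
\end{prop}

\subsection{An almost independent step}

The following lemma uses conditioning on a few coordinates to reduce correlations, as in \cite{RT}.

\begin{lem}\label{pair}
There is a pair of variables $(y,Z)$ in $H\times\zqz$, where $y$ has law $\nu$, such that
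\[
D(\nu\|\mu_H)\le3K^2,\quad I(y;Z)\le K^{-7},\quad I(y;y+Z)\le2K^{13},\quad\HH(Z)\le(1-\delta/2)N.
\]
\end{lem}

\begin{proof}
Let $\mathcal S=\{a;\ |\widehat\mu_H(a)|\ge e^{-K}\}$, so that $|\mathcal S|>q^\delta$. Put $m=\lfloor N/K^2\rfloor$ and $b=Km+1$, and let $y_1,\dots,y_m$ be a sample of $H$. For suitable $\epsilon_a\in\T$, the function $F(x)=|\mathcal S|^{-1}\sum_{a\in\mathcal S}\epsilon_ae(ax/q)$ satisfies $\E F(\sum y_i)\ge e^{-Km}$. Hence $\sum y_i$ lies in $E=\{|F|\ge e^{-b}\}$ with probability at least $e^{-b}$. Parseval's identity gives $|E|\le e^{2b}q^{1-\delta}$.

Condition on $\sum y_i\in E$. The $y_i$ are now exchangeable, with joint entropy at least $mL-b$. The numbers $k_j=L-\HH(y_{j+1}\mid y_{\le j})$ are non-negative and non-decreasing, and their sum is at most $b$. So $k_j\le3K$ for $j\le m/2$. With $m_1=\lfloor N/K^{12}\rfloor$, we can thus find $j\le m/2-m_1$ such that $k_{j+m_1}-k_j\le K^{-8}$. By telescoping, there is $i\in[j,j+m_1)$ for which $Z=y_{j+1}+\dots+y_i$ and $y=y_{i+1}$ satisfy
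\[
\HH(Z+y\mid y_{\le j})-\HH(Z\mid y_{\le j})\le N/m_1.
\]
We have $I(y;Z\mid y_{\le j})\le k_i-k_j\le K^{-8}$. Adding the last two inequalities gives $I(y;y+Z\mid y_{\le j})\le2K^{12}$. Also $L-\HH(y\mid y_{\le j})=k_j\le3K$. Finally,
\[
\HH(Z\mid y_{\le j})\le\HH(Z\mid y_{\le j},y_{>i})+I(y_{j+1},\dots,y_i;y_{>i}\mid y_{\le j})\le\log|E|+b\le(1-0.9\,\delta)N.
\]
We now fix the value of $y_{\le j}$. By Markov's inequality, each of the first three bounds of the lemma fails with probability at most $1/K$. The fourth holds with probability at least $0.4\,\delta>3/K$.
\end{proof}

\subsection{Proof of Proposition \ref{dec}}

Put $n=\lceil\exp(K^{16})\rceil$. A \emph{listed step} consists of a list $V=(y^1,\dots,y^n)$ of independent variables of law $\nu$ and an independent uniform index $J$. Its value is $y^J$. Given $V$, it has entropy at most $\log n$, which limits the effect of the dependence in Lemma \ref{pair}.

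Let $Z'$ have the law of $Z$ given $y=y^J$, and let $Z''$ have the law of $Z$ independently of $(V,J)$. By Pinsker's inequality we can couple them so that $\PP(Z'\ne Z'')\le K^{-3}$. Revealing whether they differ, we get
\[
I(J;y^J+Z''\mid V)\le I(J;y^J+Z'\mid V)+\log2+K^{-3}\log n\le4K^{13}.
\]
Let $r=\lceil2K\rceil$. Let $G_1,\dots,G_r$ be independent sums of $\lfloor N/K^{15}\rfloor$ listed steps each. Write $V_b$ for the lists of $G_b$, and put $G=\sum G_b$ and $\mathbf V=(V_b)_b$. Subadditivity of costs gives
\begin{equation}\label{HG}
\HH(G\mid\mathbf V)\le\HH(Z)+O(N/K)\le(1-\delta/4)N.
\end{equation}

Take one more listed step and put $X=(y^J+G_1,V_1)$. Since successive costs decrease, $I(J;X\mid V)\le2K^{15}$. Let $\iota(y,x)=\PP(X=x\mid y^J=y)/\PP(X=x)$, and abbreviate $\iota=\iota(y^J,X)$. As $\iota(\cdot,x)$ has $\nu$-mean one, Jensen's inequality gives, as in \cite{OLV},
\[
I(J;X\mid V)=\E\log\frac{n\iota}{\sum_l\iota(y^l,X)}\ge\E\log\frac{n\iota}{\iota+n-1}\ge\PP(\iota\ge n)\log\frac n2-1.
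\]
In the last step we used $\E(1/\iota)\le1$ to handle $\iota<1$. So $\PP(\iota\ge n)\ll1/K$. Let $A$ be the set of $y$ in the support of $\nu$ with $\PP(\iota\ge n\mid y^J=y)\le1/2$. Then $\nu(A)\ge1/2$, and $A$ has density at least $e^{-K^3}$ by \eqref{DV}.

Let $Q$ be the law of $(y^J+G,\mathbf V)$, and let $Q'$ be the product of the uniform law on $\zqz$ with the law of $\mathbf V$. For $y\in A$, split the law $P_y$ of $(y+G,\mathbf V)$ into two parts, according to whether $\iota(y,(y+G_b,V_b))<n$ for some $b$. The first part is at most $rnQ$. The second is at most $qQ'$ and has mass at most $2^{-r}$. By the log-sum inequality,
\[
D\big(P_y\,\big\|\,\tfrac12(Q+Q')\big)\le\log(2rn)+2^{-r}\log(2q)\le2K^{16}.
\]
Hence $I(Y;Y+G\mid\mathbf V)\le2K^{16}$ for every independent $A$-valued $Y$. The proposition follows from \eqref{HG} and subadditivity. \qed

\section{Prolonging the walk}\label{secext}

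For a list $Y$ of residues, let $\Sigma_Y$ be the sum of a uniformly random sublist of $Y$. Put
\[
\rho(Y)=\HH(\Sigma_Y),\qquad\rho(Y\mid W)=c(\Sigma_Y\mid W).
\]
A single residue is regarded as a list of length one.

\begin{prop}\label{ext}
There are a variable $W$ with $\HH(W)\le(1-\delta/10)N$ and a set $B\subseteq H$ of density at least $\exp(-T^{43})$ such that $\rho(y\mid W)\le K^{-50}$ for all $y\in B$.
\end{prop}

\subsection{An extremal block of steps}

Let $A$ be given by Proposition \ref{dec}. Put $m=\lfloor N/T^8\rfloor$ and $\eta=T^{-34}$. By compactness, choose independent $A$-valued variables $y_1,\dots,y_m$, with laws $\nu_i$, that minimise
\[
\HH(y_1+\dots+y_m)+\eta\sum_iD(\nu_i\|\mu_A).
\]
The minimum is at most $N$. A \emph{block} is an independent copy of $(y_1,\dots,y_m)$. Let $S_n$ be the sum of $n$ blocks, and $S_n^i$ the same sum with one copy of $y_i$ left out. Put
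\[
D_n(i,y)=D(y+S_n^i\,\|\,S_n),
\]
which is non-increasing in $n$. Call $y$ \emph{$i$-regular} if $\nu_i(y)\ge e^{-1/\eta}/|A|$.

\begin{lem}\label{block}
For every $i$ the following hold.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item $D(\nu_i\|\mu_A)\le3T^{42}$, and $D_1(i,y)\le3T^8+1$ for $i$-regular $y$.
\item If $\Phi\colon\zqz\to\R$ has oscillation at most $T^2$, then $y\mapsto\E\Phi(y+S_1)$ is within $T^{-9}$ of its $\nu_i$-mean outside a set of $\nu_i$-measure at most $2\exp(-T^{12})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ and $Q_i$ be the laws of $S_1$ and $S_1^i$, and put $g(y)=-\E\log Q(y+S_1^i)\in[0,\infty]$. When $\E_\nu g$ is finite, $\HH(\nu*Q_i)=\E_\nu g-D(\nu*Q_i\|Q)$. So minimality gives
\[
\E_\nu g+\eta D(\nu\|\mu_A)\ge\E_{\nu_i}g+\eta D(\nu_i\|\mu_A)+D(\nu*Q_i\|Q).
\]
In particular $\nu_i$ minimises the left-hand side, so it is the Gibbs measure proportional to $\mu_Ae^{-g/\eta}$. Substituting this, we find
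\begin{equation}\label{sdpi}
D(\nu*Q_i\|Q)\le\eta D(\nu\|\nu_i),\qquad D_1(i,y)=\xi_i+\eta\log\frac{\mu_A(y)}{\nu_i(y)},
\end{equation}
where $\xi_i=c(y_i\mid S_1^i)+\eta D(\nu_i\|\mu_A)$.

Replacing $y_i$ by a fresh copy $y_j'$ of $y_j$ shows that $\xi_i\le c(y_j'\mid S_1^i)+\eta D(\nu_j\|\mu_A)$. For $j\ne i$, this cost is at most that of $y_j$ given $\sum_{l<j,\,l\ne i}y_l$. Summing over $j\ne i$, we get $(m-1)\xi_i\le2N$. This proves (a).

For (b), write the function as $y\mapsto\E\Phi'(y+S_1^i)$, where $\Phi'$ also has oscillation at most $T^2$. Let $Y$ be the set where it exceeds its mean by more than $T^{-9}$. If $\nu_i(Y)>0$, apply \eqref{sdpi} and Pinsker's inequality to $\nu_i$ conditioned on $Y$. This gives $T^{-22}\le\eta\log(1/\nu_i(Y))$. The lower tail is treated in the same way.
\end{proof}

\subsection{A Harnack inequality}

Put $n_1=\lfloor T^8/K^{18}\rfloor$ and $n_2=\lceil T^8K^{51}\rceil$. In this subsection we fix integers $n\in[n_1,n_2]$ and $k\in[\sqrt T,T]$, an index $i$ and an $i$-regular $y$. We set
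\[
\gamma=\big(D_k(i,y)+1\big)\frac kn,\qquad\text{so that}\qquad T^{-9}\le\gamma\ll TK^{18}.
\]
The next lemma is a discrete analogue of Wang's Harnack inequality for diffusions \cite{Wang}.

\begin{lem}\label{harnack}
If $1\le\lambda\le T^2$ and $F\colon\zqz\to[e^{-\lambda},1]$, then
\[
\big|\log\E F(y+S_n^i)-\log\E F(S_n)\big|\ll\sqrt{\lambda\gamma}.
\]
\end{lem}

\begin{proof}
Write $\kl(R)=R\log R-R+1$. Let $S$ be any sum of independent variables and let $x\in\zqz$. Tilting their joint law by $F(x+S)/\E F(x+S)$ produces a relative entropy at most $\lambda$. A group of these variables then has marginal density $R=\E[F(x+S)\mid\text{group}]/\E F(x+S)$. Relative entropy with respect to a product measure is superadditive, so for disjoint groups
\begin{equation}\label{super}
\sum_{\text{groups}}\E\kl(R)\le\lambda.
\end{equation}
Since $R\ge e^{-\lambda}$, we have $R-1-\log R\ll\lambda\kl(R)$. If the sum contains $l$ disjoint copies of a group, it follows that
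\begin{equation}\label{jensen}
0\le-\E\log R\ll\lambda^2/l.
\end{equation}

For $\kk\in\{0,\dots,k\}^m$, let $S_\kk$ be a sum containing $k_j$ independent copies of each $y_j$. With all summands independent, define
\[
u_\kk(x)=\E F(x+S_{n-k-1}+S_\kk),\qquad\Phi_\kk(x)=\E\log u_\kk(x+S_1).
\]
Let $s$ be real, with $1\le|s|\le T^9$.

\emph{One step.} Fix $x$ and $\kk\ne\mathbf0$. If $k_j\ge1$, let $\kk'$ be $\kk$ with $k_j$ lowered by one, and put
\[
R_j(x',z)=\frac{u_{\kk'}(x'+z)}{u_\kk(x')},\qquad v_j=\E\kl\big(R_j(x+S_1,y_j)\big),\qquad\Delta(z)=\Phi_{\kk'}(x+z)-\Phi_\kk(x).
\]
Here $y_j$ is independent of $S_1$. Then $\E R_j(x',y_j)=1$ and $\Delta(z)=\E\log R_j(x+S_1,z)$. By \eqref{super}, $\sum_jv_j\le2\lambda/n$.

By \eqref{jensen} for one block, $z\mapsto\log u_{\kk'}(x'+z)$ is uniformly within $O(\lambda^2/n)=o(1)$ of a function covered by Lemma \ref{block}(b). So it is constant up to $o(1)$ outside a set of $\nu_j$-measure $2\exp(-T^{12})$. That set contributes a proportion $o(1)$ of the mean $u_\kk(x')\ge e^{-T^2}$. Hence $|\log R_j(x',z)|\le1$ outside it, for every $x'$. In that range both $(\log R)^2$ and $R-1-\log R$ are $O(\kl(R))$. Consequently
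\[
|\E\Delta(y_j)|+\E\Delta(y_j)^2\ll v_j+T^4\exp(-T^{12}).
\]
By Lemma \ref{block}(b) again, $|s(\Delta-\E\Delta)|\le1$ outside a set of measure $2\exp(-T^{12})$. This quantity never exceeds $T^{11}$. Using $e^t\le1+t+t^2$ for $|t|\le1$, we obtain
\begin{equation}\label{onestep}
\log\E e^{s\Delta(y_j)}\le O(s^2v_j)+e^{-T}.
\end{equation}

\emph{Ordering the steps.} Put $\Omega(\kk)=\sum_j(2^{k_j}-1)$. Given $(x,\kk)$, we can choose $j$ with $k_j\ge1$ and
\[
v_j\le\frac{2\lambda}n\cdot\frac{2^{k_j}-1}{\Omega(\kk)}\le\frac{8\lambda}n\log\frac{1+\Omega(\kk)}{1+\Omega(\kk')}.
\]
Reveal a step of this type first. Induction on $|\kk|=\sum k_j$, using \eqref{onestep}, gives for all $x$
\[
\log\E e^{s\Phi_{\mathbf0}(x+S_\kk)}\le s\Phi_\kk(x)+O\Big(\frac{s^2\lambda}n\log(1+\Omega(\kk))\Big)+|\kk|e^{-T}.
\]
Take $x=0$ and $\kk=(k,\dots,k)$. Then $\log(1+\Omega(\kk))\le2k$ and $|\kk|e^{-T}\le1$. Moreover $\Phi_\kk(0)=\log\E F(S_n)+O(\lambda^2/n)$ by \eqref{jensen}.

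\emph{Change of measure.} Applying \eqref{jensen} to a group with sum $S_{k+1}^i$ inside $S_n^i$ gives
\[
\E\Phi_{\mathbf0}(y+S_k^i)=\log\E F(y+S_n^i)+O(\lambda^2k/n).
\]
Now apply \eqref{DV} to the laws of $y+S_k^i$ and $S_k$, with the functions $\pm s\Phi_{\mathbf0}$, where $s>0$. We get
\[
\big|\log\E F(y+S_n^i)-\log\E F(S_n)\big|\ll\frac{D_k(i,y)+1}s+\frac{s\lambda k}n+\frac{\lambda^2k}n.
\]
Choose $s^2=(D_k(i,y)+1)n/(\lambda k)$, which gives $1\le s\le T^9$. The first two terms equal $\sqrt{\lambda\gamma}$. The third is no larger, because $\lambda^3k\le n$.
\end{proof}

\begin{lem}\label{decay}
We have $D_n(i,y)\ll\gamma$.
\end{lem}

\begin{proof}
Let $P,Q$ be the laws of $y+S_n^i$ and $S_n$, and put $\tau=\log(P/Q)$. By regularity, $\tau\le\log(1/\nu_i(y))\le2N$. For $t>0$ put $E=\{\tau\ge t\}$ and $\epsilon=e^{-t}P(E)$, so that $Q(E)\le\epsilon$. If $\epsilon\ge e^{1-T^2}$, apply Lemma \ref{harnack} with $F=(\mathbf1_E+\epsilon)/2$ and $\lambda=1+\log(1/\epsilon)$. The ratio of the two means is at least $(e^t+1)/2\ge e^{t/2}$. Hence $t^2\le\gamma'\lambda$, where $\gamma'$ is an absolute constant times $\gamma$. In all cases, therefore,
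\[
P(\tau\ge t)\le\exp(1+t-t^2/\gamma')+\exp(1+t-T^2).
\]
Exchanging $P$ and $Q$ gives the same bound for $Q(\tau\le-t)$. Now
\[
D(P\|Q)=\int_0^{2N}(1-e^{-t})P(\tau\ge t)\,dt+\int_0^\infty te^{-t}Q(\tau\le-t)\,dt.
\]
Both weights are at most $\min(t,1)$. The range $t\le2\gamma'$ contributes $O(\gamma)$. The range $2\gamma'\le t\le T^2/2$ contributes $\ll\int_0^\infty te^{-t^2/(2\gamma')}dt+e^{-T}\ll\gamma$. The bound at $t=T^2/2$ shows that the rest is $\ll Ne^{-T^2/2}\ll\gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{ext}}

Put $I_n=\sum_i\E D_n(i,y_i)=\sum_iI(y_i;S_n)$, where $(y_i)$ is the first block of $S_n$. Subadditivity of costs and independence of the $y_i$ give
\[
\HH(S_{n+1})-\HH(S_n)\le I_n\le\HH(S_n)-\HH(S_{n-1}).
\]
So $I_n$ is non-increasing and $\sum_nI_n\le N$. In particular, some $k\in[\sqrt T,T]$ has $kI_k\ll N/\log T$.

As $D_n(i,y)\le\log(1/\nu_i(y))$, the irregular $y$ contribute at most $2mNe^{-1/\eta}$ to $I_n$. Lemma \ref{decay} thus yields
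\[
I_n\ll\frac{k(I_k+m)}n\ll\frac N{n\log T}\qquad(n_1\le n\le n_2).
\]
Take $W=S_{n_2}$. Proposition \ref{dec} applies to $S_{n_1}$. If $C_0$ is large enough, \eqref{sizes} gives
\[
\HH(W)\le(1-\delta/5)N+O\Big(\frac{N\log K}{\log T}\Big)\le(1-\delta/10)N.
\]

Since $I_{n_2}\le N/n_2$, there is an index $i$ such that independent variables $y,y'$ of law $\nu_i$ satisfy $c(y\mid W)\le2K^{-51}$. By concavity of entropy, the mean of $\rho(y-y'\mid W)$ over $y,y'$ is at most $c(y\mid W)$. So the pairs with $\rho(y-y'\mid W)\le K^{-50}$ have $\nu_i\otimes\nu_i$-measure at least $1/2$. By \eqref{DV} and Lemma \ref{block}(a), their density in $H^2$ is at least $\exp(-O(T^{42}))$. This stays true after removing the diagonal, whose density is $e^{-L}$.

Hence there is $h\ne1$ in $H$ such that $\rho((1-h)y\mid W)\le K^{-50}$ for a set of $y\in H$ of density at least $\exp(-T^{43})$. It remains to replace $W$ by $(1-h)^{-1}W$. \qed

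\section{From a dense set to a geometric progression}\label{secfill}

For lists $X,Y$, we write $\rho(Y\mid X)$ for $\rho(Y\mid\Sigma_X)$ and $\rho(Y\mid X,W)$ for $\rho(Y\mid\Sigma_X+W)$. Commas between lists denote concatenation. If the lists are random, $\rho$ is computed for each of their values. The chain rule reads $\rho(X,Y)=\rho(X)+\rho(Y\mid X)$. Moreover $\rho(Y\mid\cdot)$ is at most $N$ and at most the length of $Y$, and it is unchanged when all arguments are multiplied by the same unit.

\subsection{Geometric progressions}

We use two theorems. Dobrowolski's bound \cite{Dob} implies that an irreducible $P\in\Z[X]$ of degree at most $N$, other than $\pm X$ and the polynomials $\pm\phi_l$, has Mahler measure satisfying $\log\mathrm M(P)\gg K^{-3}$. The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS} states that if all sublattices of a lattice $\mathcal L\subset\R^J$ have determinant at least $1$, then
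\[
\sum_{v\in\mathcal L}e^{-\pi t^2|v|^2}\le\frac32\qquad\text{for }t=10(\log J+2).
\]

\begin{lem}\label{base}
Let $g\in H$ have order at least $N^2$, and let $J=2\lceil NK^4\rceil$. For every variable $W$ in $\zqz$ and every $y\in H$,
\[
N-\HH(W)\le1+K^3\sum_{0\le j<J}\rho(g^jy\mid W).
\]
\end{lem}

\begin{proof}
We may take $y=1$. Let $\Lambda_l\subset\Z^l$ be the lattice of polynomials $P$ of degree less than $l$ with $P(g)\equiv0\bmod q$. It has determinant $q$. For a sublattice $R$, put $\psi(R)=\log\det R-\rk R$. Recall that $\psi(R+R')+\psi(R\cap R')\le\psi(R)+\psi(R')$, see \cite{Gra}. We claim that $\psi\ge N-J$ on all sublattices of $\Lambda_J$.

Let $R_0$ minimise $\psi$ in $\Lambda_{J/2}$. From $\psi(R_0)\le N-J/2$ and $\det R_0\ge1$ we get $\rk R_0\ge J/2-N$ and $\det R_0\le q$. Let $Q\in\Z[X]$ be the primitive gcd of the elements of $R_0$. The bound on the rank gives $\deg Q\le N$. Orthogonalise a basis of $R_0$ with strictly increasing degrees. Each resulting vector is $Q$ times a real polynomial whose leading coefficient is a non-zero integer. So its Mahler measure, and hence its Euclidean norm, is at least $\mathrm M(Q)$. Thus $\log\mathrm M(Q)\le N/\rk R_0\ll K^{-4}$. By Dobrowolski's bound, $\pm Q$ is a product of factors $X$ and $\phi_l$ with $\varphi(l)\le N$. Such $l$ are less than $N^2$, so $Q(g)$ is a unit modulo $q$.

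Let $R$ be a maximal minimiser of $\psi$ in $\Lambda_J$. For $0\le j\le J/2$ we have $\psi(R\cap X^jR_0)\ge\psi(X^jR_0)$. Hence $\psi(R+X^jR_0)\le\psi(R)$, and so $X^jR_0\subseteq R$. Two suitable elements of $R_0$ have gcd $Q$ in $\Q[X]$. By B\'ezout's identity, $Q$ lies in $\overline R=\Q R\cap\Z^J$. Evaluation at $g$ therefore maps $\overline R/R$ onto $\zqz$. So $\det R\ge q$, which proves the claim.

The dual of $\Lambda_J$ is $\mathcal L=\Z^J+\Z\,(g^j/q)_{j<J}$. By the claim, a primitive sublattice $R'$ of $\mathcal L$ has
\[
\det R'=q^{-1}\det(R'^\perp\cap\Lambda_J)\ge e^{-\rk R'}.
\]
So the reverse Minkowski theorem applies to $\mathcal L$ dilated by $\exp(1)$. Let $Y$ list each $g^j$, $j<J$, exactly $r=\lfloor K^3\rfloor$ times. Then
\[
q\sum_x\PP(\Sigma_Y=x)^2=\sum_{a\bmod q}\ \prod_{j<J}\cos^{2r}\Big(\frac{\pi ag^j}q\Big)\le\sum_{v\in\mathcal L}e^{-\pi^2r|v|^2}\le\frac32.
\]
Hence $N-1\le\rho(Y)\le\HH(W)+\rho(Y\mid W)$, and subadditivity concludes.
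\end{proof}

\subsection{Multiplicative almost periods}

The proof of the next lemma follows Croot and Sisask \cite{CS} and Sanders \cite{San}. It uses Chang's lemma \cite{Cha}: if $U\subseteq H$ has density $\beta$, the characters of $H$ whose mean on $U$ has modulus at least $1/2$ are products, with exponents $0,\pm1$, of $O(\log(2/\beta))$ fixed characters.

\begin{lem}\label{periods}
Let $u$ be large, and let $X,Y\subseteq H$ have density at least $e^{-u}$. Let $\sigma$ be the law of $xy$, for independent uniform $x\in X$ and $y\in Y$. Then $H$ can be partitioned into at most $\exp(u^{15})$ cells so that $\|t^j\sigma-\sigma\|\le1/u$ whenever $t$ is a quotient of two elements of a cell and $|j|\le e^u$.
\end{lem}

\begin{proof}
Put $\Phi=\log(|H|\sigma+u^{-3})$ and $F(z)=\E\Phi(zxy)$. Note that $|\Phi|\le2u$. Let $\mathbf x$ be a $k$-sample of $X$, with $k=\lceil u^{12}\rceil$. By Hoeffding's inequality, for each $z$, the mean of the $\Phi(zx_i)$ is within $u^{-4}$ of $\E\Phi(zx)$ except with probability $2e^{-u^2/8}$. So for at least half of all $\mathbf x$, the exceptional $z$ have density at most $4e^{-u^2/8}$. Averaging over $Y$, these good tuples satisfy
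\[
\max_z\Big|\frac1k\sum_i\E_y\Phi(zx_iy)-F(z)\Big|\le2u^{-4}.
\]
They have density at least $e^{-ku}/2$ in $H^k$. Hence for some $\mathbf x\in H^k$, the set $U=\{t;\ t\mathbf x\text{ is good}\}$ has at least this density in $H$. Translation by an element of $UU^{-1}$ changes $F$ by at most $4u^{-4}$. So convolving $F$ with $\lceil u\rceil$ copies of $\mu_U*\mu_{U^{-1}}$ changes it by $O(u^{-3})$.

By Cauchy--Schwarz and Parseval, the Fourier coefficients of $F$ on $H$ have absolute sum at most $2ue^u$. The convolution multiplies those not covered by Chang's lemma by at most $4^{-u}$. We thus obtain $O(u^{13})$ characters $\chi_i$ such that $|F(t)-F(1)|\ll u^{-3}$ whenever $|\chi_i(t)-1|\le e^{-2u}$ for all $i$. For these $t$, and with $\sigma'=(\sigma+u^{-3}\mu_H)/(1+u^{-3})$,
\[
D(t\sigma\|\sigma')\le F(1)-F(t)+u^{-3}\ll u^{-3}.
\]
Pinsker's inequality gives $\|t\sigma-\sigma\|\le1/u$. Define the cells by locating each $\chi_i$ in an arc of length at most $e^{-3u}$.
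\end{proof}

\subsection{A few dilates of a dense set have almost full entropy}

We use the random intersections of dependent random choice, as in \cite{KM}. Let $B\subseteq H$ have density at least $e^{-\ell}$. Choose $h$ uniformly in $H$, and then $s_1,s_2,\dots$ independently and uniformly in $hB^{-1}$. Put
\[
B_a=s_1B\cap\dots\cap s_aB.
\]
Given $s_{\le a}$, the point $h$ is uniform in $B_a$, and $s_{a+1}$ has law $\sigma_a=\mu_{B_a}*\mu_{B^{-1}}$. The law of $s_{\le a}$ is at most $e^{a\ell}|B_a|/|H|$ times the uniform law on $H^a$. Hence
\begin{equation}\label{dense}
\PP\big(B_a\text{ has density less than }e^{-(a+1)\ell}\big)\le e^{-\ell}.
\end{equation}
In the rest of this section, $n=\lceil K^{10}\rceil$ and $M=\lceil nN\rceil$.

\begin{lem}\label{core}
Let $B\subseteq H$ have density at least $e^{-\ell}$, where $K^{100}\le\ell\le L^{1/46}$. There are $t_1,\dots,t_n\in BB^{-1}$ such that independent $M$-samples $Y_1,\dots,Y_n$ of $B$ satisfy
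\[
\E\rho(t_1Y_1,\dots,t_nY_n)\ge(1-1/K)N.
\]
\end{lem}

\begin{proof}
The numbers $k_a=L-\HH(s_{a+1}\mid s_{\le a})$ are non-decreasing and lie in $[0,\ell]$. Choose $1\le a_0\le2n^3\ell$ with $k_{a_0+n}-k_{a_0}\le n^{-2}$. For $a_0\le a\le a_0+n$ we have $\E D(\sigma_a\|\sigma_{a_0})=k_a-k_{a_0}$, and so
\begin{equation}\label{close}
\E\|\sigma_a-\sigma_{a_0}\|\le1/n.
\end{equation}
Given $s_{\le a_0}$, draw $t_1,\dots,t_n$ from $\sigma_{a_0}$, independently of each other, of $h$ and of the later $s_a$. Let $X_i$ be an $M$-sample of $t_iB$. Define
\[
F(a,b,m)=\E\rho(Y\mid X_1,\dots,X_b),\qquad\text{where $Y$ is an $m$-sample of $B_a$}.
\]
This lies between $0$ and $\min(m,N)$.

Write $X=(X_1,\dots,X_b)$. Let $Y'$ be an $m$-sample of $B_{a+1}$ and $X'$ an $M$-sample of $s_{a+1}B$. By the chain rule,
\begin{align*}
\rho(Y\mid X,X')&\le\rho(Y'\mid X')+\rho(Y\mid X,Y')\\
&=\rho(Y'\mid X')+\rho(Y\mid X)-\rho(Y'\mid X)+\rho(Y'\mid X,Y).
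\end{align*}
We take expectations. By \eqref{close}, the left-hand side has mean at least $F(a,b+1,m)-m/n$. Given only $s_{a+1}$, each entry of $Y'$ is uniform in $s_{a+1}B$ and independent of $X'$. So $\E\rho(Y'\mid X')\le mN/M\le m/n$. Given $s_{\le a}$, $X$ and $Y$, each entry of $Y'$ is uniform in $B_a$. Therefore
\[
F(a,b+1,m)\le\frac{2m}n+F(a,b,m)-F(a+1,b,m)+m\big(F(a,b,m+1)-F(a,b,m)\big).
\]
Let $\overline F(m)$ be the average of $F(a,b,m)$ over $a_0\le a<a_0+n$ and $0\le b<n$. Shifting $a$ or $b$ by one changes this average by at most $m/n$. Averaging and rearranging, we get
\[
\frac{\overline F(m)}m\le\frac{\overline F(m+1)}{m+1}+\frac4{n(m+1)}.
\]
Summing over $m<M$ gives $\overline F(1)\le N/M+4(\log M)/n\ll K^{-9}$. Now $F(a,b,1)$ does not depend on $a\ge a_0$ and is non-increasing in $b$. So, for $y$ uniform in $B_{a_0}$,
\[
\E\rho(y\mid X_1,\dots,X_n)\ll K^{-9}.
\]

Outside the event \eqref{dense}, Lemma \ref{periods} applies to $\sigma_{a_0}$ with $u=\ell^3$. Some cell has more than $N^4$ elements. The cyclic group $H$ has fewer than $N^4$ elements of order less than $N^2$, so some quotient $g$ from that cell has order at least $N^2$. We choose $g$ as a function of $s_{\le a_0}$. For $j<J$, multiplying all the $t_i$ by $g^{-j}$ changes their joint law by at most $n/u$. So $\rho(g^jy\mid X_1,\dots,X_n)$ also has mean $O(K^{-9})$. Applying Lemma \ref{base} to the random subsum of $(X_1,\dots,X_n)$, we find
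\[
N-\E\rho(X_1,\dots,X_n)\ll1+JK^{-6}+Ne^{-\ell}\ll N/K^2.
\]
Fix values of $s_{\le a_0}$ and of the $t_i$ for which this bound holds. Since $t_i\in s_1BB^{-1}$, dividing them by $s_1$ finishes the proof.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thC}}

Let $W$ and $B$ be given by Proposition \ref{ext}. Put $\ell=T^{43}$ and $r=n^2$. Form the random intersections $B_a$, and let $Y_a$ be an $M$-sample of $B_a$ for $1\le a\le r$. By the chain rule, there is $a$ with
\[
\E\rho(Y_a\mid Y_{a+1},\dots,Y_r)\le N/r.
\]
All entries of $Y_{a+1},\dots,Y_r$ lie in $s_{a+1}B$. So $\rho(Y_{a+1},\dots,Y_r\mid s_{a+1}W)\le rMK^{-50}\ll N/r$. It follows that $\E\rho(Y_a\mid s_{a+1}W)\ll N/r$. By \eqref{dense} and Markov's inequality, we can fix $s_{\le a}$ so that $B_a$ has density at least $e^{-\ell^2}$ and
\[
\E\rho(Y_a\mid sW)\ll N/r,\qquad\text{where $s$ has law $\sigma_a$ and is independent of $Y_a$}.
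\]

Apply Lemma \ref{periods} to $\sigma_a$ with $u=\ell^2$. Let $B'$ be the intersection of $B_a$ with the cell of a uniform point of $B_a$, and let $Y'$ be an $M$-sample of $B'$. Each entry of $Y'$ is uniform in $B_a$. As successive costs decrease,
\[
\E\rho(Y'\mid sW)\le\E\rho(Y_a\mid sW)+\E\rho(Y'\mid Y_a,sW)\le2\,\E\rho(Y_a\mid sW).
\]
With probability at least $3/4$ we have $|B'|\ge\frac14\exp(-u^{15})|B_a|$. So we can fix $B'$, of density at least $\exp(-\ell^{32})$, with $\E\rho(Y'\mid sW)\ll N/r$. For every $t\in B'B'^{-1}$, Lemma \ref{periods} then gives
\[
\E\rho(tY'\mid sW)=\E\rho(Y'\mid t^{-1}sW)\ll N/r+N/u\ll N/r.
\]
Since $43\cdot32\cdot46<10^5$, Lemma \ref{core} applies to $B'$. For independent copies $Y_i'$ of $Y'$, it yields
\[
(1-1/K)N\le\E\rho(t_1Y_1',\dots,t_nY_n')\le\HH(W)+\sum_i\E\rho(t_iY_i'\mid sW)\le(1-\delta/10)N+O(N/n).
\]
Thus $\delta\ll1/K$, which contradicts \eqref{sizes}. This proves Theorem \ref{thC}, and with it Theorem \ref{thA}. \qed

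\section{The optimal condition for almost all primes}\label{secopt}

\subsection{Proof of Theorem \ref{thB}(a)}

We may assume that $\omega$ is non-decreasing. Consider the primes $p\in[x,2x]$, and put $w=\omega(x)$ and $k=\lceil3\log x/\log w\rceil=o(\log x)$. Subgroups of order greater than $\exp(\sqrt{\log x})$ are covered by Section \ref{secred}. By the Brun--Titchmarsh inequality, $(p-1)/\varphi(p-1)$ has bounded mean. We discard the proportion $o(1)$ of primes for which it exceeds $\sqrt w$. For the others, a subgroup $H$ of order $l\ge w\log x$ has $\varphi(l)\ge\sqrt w\log x$.

Let $g$ be a uniform generator of $H$. Let $P=\sum_{i\le k}(X^{j_i}-X^{j_i'})$, with independent uniform exponents in $[0,\varphi(l))$. Write $\epsilon_{p,l}$ for the probability that $P\ne0$ and $P(g)\equiv0\bmod p$. The measure $\mu_H$ is an average of dilates of the uniform measure on $\{g^j;\ 0\le j<\varphi(l)\}$. By convexity,
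\[
\frac1p\sum_{a\bmod p}|\widehat\mu_H(a)|^{2k}\le\PP(P=0)+\epsilon_{p,l}\le\Big(\frac k{\varphi(l)}\Big)^k+\epsilon_{p,l}\le x^{-3/2}+\epsilon_{p,l}.
\]
If $P\ne0$, then $P(e(1/l))$ is a non-zero algebraic integer of norm at most $(2k)^{\varphi(l)}$ in absolute value. The pairs $(p,g)$ with $P(g)\equiv0\bmod p$ correspond to distinct prime ideals of norm at least $x$ that divide it. So there are at most $\varphi(l)$ such pairs, and $\sum_p\epsilon_{p,l}\le1$.

After discarding at most $x\exp(-\sqrt{\log x})$ more primes, we have $\epsilon_{p,l}\le x^{-1}\exp(2\sqrt{\log x})$ for all $l\le\exp(\sqrt{\log x})$ dividing $p-1$. For fixed $\epsilon>0$, the number of $a$ with $|\widehat\mu_H(a)|\ge\epsilon$ is then at most $\epsilon^{-2k}x^{o(1)}=x^{o(1)}$. Let $x$ run through the powers of $2$. Along the remaining primes, $H$-invariant sets of size at least $p^\delta$ are unbiased, and Lemma \ref{weyl} applies. \qed

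\subsection{Proof of Theorem \ref{thB}(b)}

Let $H$ be generated by $H_q$ and the $d$-th roots of unity. Then $|H|\le R\log q$ for a constant $R$. Take $k=\lceil\epsilon\log q\rceil$ and $\beta=\epsilon/(3(R+\epsilon))$. A sum of $k$ elements of $H$ takes at most $\binom{|H|+k}k\le\beta^{-k}$ values. By Cauchy--Schwarz, $\sum_a|\widehat\mu_H(a)|^{2k}\ge q\beta^k$. So at least $q\beta^k/2$ residues satisfy $|\widehat\mu_H(a)|^2\ge\beta/2$.

Among the non-zero ones, let $A_q$ consist of those for which $\widehat\mu_H(a)$ lies in the most popular quadrant. This set is $H$-invariant. If $\epsilon$ is fixed and small enough, it has at least $q^\delta$ elements for large $q$. The mean of $\theta_q$ on $A_q$ is $d$ times that of $\widehat\mu_H$, so its modulus is at least $d\sqrt\beta/2$. But $\mu_d$ has mean zero, since no monomial of $g_d$ is constant. \qed

\begin{rem}\label{mersenne}
Fix $r$ with $r/\varphi(r)$ large, and suppose that $p=\phi_{rl}(2)$ is prime for infinitely many primes $l$, as one expects by analogy with Mersenne primes. The subgroup $H=\langle2\rangle$ of $\F_p^\times$ has order $rl\sim\frac r{\varphi(r)\log2}\log p$.

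Put $M=2^l$, so that $\phi_r(M)=\phi_r(2)p$. Consider the non-zero integers $a=\sum_{i<\varphi(r)}a_iM^i$ with $0\le a_i<M^{1/10}$. Modulo $\phi_r(M)$, each $M^ia$ is $O_r(M^{\varphi(r)-9/10})$. So $2^ja/p$ is within $o(1)$ of an integer whenever the residue of $j$ modulo $l$ is at most $4l/5$. The union $A$ of the cosets $aH$ therefore has $|A|\ge p^{1/11}$ and $\operatorname{Re}\widehat\mu_A(1)\ge3/5-o(1)$. If such primes exist for arbitrarily large $r/\varphi(r)$, then Theorem \ref{thB}(a) fails for the set of all primes when $\omega$ grows slowly enough, already for $d=1$.
\end{rem}

\end{document}
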